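# Matrix String Theory, least action instantons and affine Toda vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonelli, Bonora and Nesti found BPS instantons of $U(N)$ Matrix String Theory attached to holomorphic coverings of the cylinder. We remove both supersymmetry and holomorphy from the hypotheses. Any two configurations of separated closed strings in $\mathbb R^8$, of total length $N$, are joined by a classical solution of least action at every coupling. At strong coupling these solutions converge, along subsequences, to world-sheets of finite genus which minimize the light-cone action among all topologies. For generic strings every interaction is a simple joining or splitting, and near it the solution converges to the $\mathbb Z_2$ affine Toda instanton. Local supersymmetry of the vertex, assumed by Giddings, Hacquebord and Verlinde, is thus derived in this setting.

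## 1 Introduction

Matrix String Theory (MST) is the proposal that $\mathcal N=(8,8)$ $U(N)$ SYM on a cylinder describes type IIA strings, with string coupling inversely proportional to the gauge coupling $g$ [1]. The eigenvalues of the scalar fields should then sweep out branched coverings of the cylinder [2]. Giddings, Hacquebord and Verlinde [3] found a smooth BPS solution which resolves a simple branch point. Bonelli, Bonora and Nesti [4] identified the BPS equations with a Hitchin system and reduced them, for $\mathbb Z_N$ coverings, to affine Toda equations. General coverings were studied in [5]. The theory of Hitchin systems now supplies existence theorems [6] and a detailed description of the large $g$ limit [7].

All these results concern first order equations. Only two of the eight scalars are active, and they depend holomorphically on the world-sheet coordinate. A general pair of string configurations cannot be joined in this way. The authors of [3] therefore proposed to look for solutions of the second order equations which minimize the action, and assumed that such solutions are supersymmetric near the interaction points. The resulting approximate backgrounds were used in [8].

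In this paper we carry out that proposal for the transition between two given string configurations in a finite Euclidean time. Our findings are the following. A solution of least action always exists. As $g\to\infty$ it selects a branched covering by itself, including the genus and the positions of the branch points. Near a nondegenerate simple branch point it approaches the $\mathbb Z_2$ instanton of [3, 4], in a two-plane of $\mathbb R^8$ determined by that point. For generic strings no other singularity occurs. We also show that nondegenerate branch points of any order are asymptotically supersymmetric.

The link between the gauge theory and Riemann surfaces is Almgren's theory of multivalued functions, in the form given in [9, 10]. Multivalued harmonic objects and minimal submanifolds are known to arise as limits of other gauge theories [11]. Our use of gauge invariant distance functions comes from the metric approach of [9], which has also been applied to abelian vortices [12].

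Section 2 sets up the problem and states the results. Section 3 constructs the solutions and their limiting covering, and section 4 analyzes the interaction points. Section 5 discusses the outcome. An Appendix shows that simple branch points are generic.

## 2 The 2d SYM model and least action configurations

### 2.1 Euclidean action

We work on $\mathcal C=[0,T]\times\mathbb R/2\pi\mathbb Z$, with $w=\tau+i\sigma$, and set the fermions to zero. Up to an overall factor the action is
$$
S_g=\int\Big(\sum_{\mu,i}|D_\mu X^i|^2+g^{-2}|F|^2+g^2\sum_{i<j}|[X^i,X^j]|^2\Big).\tag{2.1}
$$
Here $X^1,\dots,X^8$ are hermitean $N\times N$ matrices, $F=F_{12}$, and $|M|^2=\operatorname{Tr}MM^\dagger$.

It is convenient to use ten-dimensional notation:
$$
\nabla_\mu=\partial_\mu+iA_\mu,\qquad \nabla_{2+i}=igX^i,\qquad [\nabla_a,\nabla_b]=i\mathbb F_{ab}.
$$
On matrices $\nabla_a$ acts by commutator, and we put $\Box=\sum_a\nabla_a\nabla_a$. The integrand of (2.1) is $g^{-2}|\mathbb F|^2$, and $\nabla_aX^i=g^{-1}\mathbb F_{a,2+i}$. The equations of motion $\nabla_a\mathbb F_{ab}=0$ and the Bianchi identity give
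$$
\Box X^i=0,\qquad \Box\mathbb F=\text{a linear combination of commutators }[\mathbb F,\mathbb F].\tag{2.2}
$$
For $y\in\mathbb R^8$ and $r,s>0$ we have the scaling rule
$$
w=w_0+rw',\quad X=y+sX'\quad\Longrightarrow\quad S_g(A,X)=s^2S_{grs}(A',X').\tag{2.3}
$$
Throughout, $C$ and $c$ are positive constants independent of $g$, which may change from line to line.

### 2.2 The string interpretation

Let $\mathcal M_N$ be the space of hermitean 8-tuples modulo unitary conjugation, with quotient distance $d$. We write $[X]$ for the class of $X$. The class of a commuting tuple is its joint spectrum, an unordered set of $N$ points of $\mathbb R^8$. For diagonal tuples and unitary $U$,
$$
|\operatorname{diag}(x_k)-U\operatorname{diag}(x'_l)U^\dagger|^2=\sum_{k,l}|U_{kl}|^2|x_k-x'_l|^2 .
$$
By Birkhoff's theorem the minimum is attained at a permutation. Hence $\operatorname{Sym}^N\mathbb R^8$, with its usual matching distance, is a closed isometric subspace of $\mathcal M_N$. Parallel transport gives, for every $Q\in\mathcal M_N$,
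$$
|\partial_\mu\, d([X],Q)|\le|D_\mu X|.\tag{2.4}
$$

A *string configuration* is a collection of smooth closed curves $\mathbb R/2\pi n_k\mathbb Z\to\mathbb R^8$, with lengths $n_k$ adding up to $N$. It places $N$ points of $\mathbb R^8$ over each $\sigma\in\mathbb R/2\pi\mathbb Z$. We call it *separated* if these $N$ points are distinct for each $\sigma$, an open and dense condition.

Fix separated configurations at $\tau=0$ and $\tau=T$. A field $(A,X)$ of class $W^{1,2}$ is *admissible* if the boundary trace of $X$ is a commuting tuple with this joint spectrum. No boundary condition is imposed on $A$.

A *world-sheet* is a triple $(\Sigma,\pi,f)$. Here $\Sigma$ is a compact bordered Riemann surface, possibly disconnected, and $\pi:\Sigma\to\mathcal C$ is an $N$-sheeted holomorphic covering branched only in the interior. The map $f:\Sigma\to\mathbb R^8$ is smooth and restricts to the given strings on $\partial\Sigma$. We set
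$$
S_\infty=\inf_{(\Sigma,\pi,f)}\int_\Sigma|df|^2,\tag{2.5}
$$
where the infimum runs over all topologies.

### 2.3 Hitchin systems and Toda instantons

Write $\mathbb R^8=\mathbb C\oplus\mathbb R^6$ and $Z=X^1+iX^2$. Completing squares on a disc $B$ gives the Bogomolny identity
$$
S_g(B)=\mathcal D_g(B)+2\oint_{\partial B}\operatorname{Tr}X^1DX^2,\tag{2.6}
$$
$$
\mathcal D_g=\int\Big(|(D_1+iD_2)Z|^2+\big|g^{-1}F+ig[X^1,X^2]\big|^2+\sum_{i\ge3}|DX^i|^2+g^2\!\!\sum_{i<j,\ j\ge3}\!\!|[X^i,X^j]|^2\Big).
$$
We call $\mathcal D_g$ the *BPS defect*. It vanishes exactly when $X^3,\dots,X^8$ are parallel and commute with all the scalars, and
$$
D_{\bar w}Z=0,\qquad F=\tfrac12g^2[Z,Z^\dagger].\tag{2.7}
$$
Up to conventions, this is the Hitchin system of [4].

We need two known facts about (2.7) on the whole plane. The first is that, for a monic polynomial $P$ of degree $n\ge2$, there is exactly one smooth rank $n$ solution, up to gauge, with
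$$
\det(x-Z)=P(x)-w .
$$
We call it $\mathcal I_P$. This fact is a special case of [6]: solutions with polynomial spectral data correspond bijectively to polystable good filtered Higgs bundles of degree zero on $(\mathbb P^1,\infty)$. In the present case the underlying algebraic object is a torsion-free $\mathbb C[x]$-module of rank one, hence free. The $n$ eigenlines at infinity form one Galois orbit, so the filtration is given by one real number, which the degree fixes. Stability holds because the spectral curve is irreducible.

The second fact is that $\mathcal I_{x^n}$ is the $\mathbb Z_n$ affine Toda instanton. Let $\mathcal P$ be the cyclic shift matrix. In a singular unitary gauge,
$$
Z=w^{1/n}e^{\phi}\mathcal Pe^{-\phi},\qquad D_{\bar w}=\partial_{\bar w}-\partial_{\bar w}\phi,
$$
$$
\Delta\phi_k=\tfrac12g^2|w|^{2/n}\big(e^{2(\phi_k-\phi_{k-1})}-e^{2(\phi_{k+1}-\phi_k)}\big).\tag{2.8}
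$$
The traceless diagonal field $\phi$ is radial, with $\phi_k=\frac{n+1-2k}{2n}\log|w|+O(1)$ at the origin. At infinity $\phi$ and its derivatives decay exponentially in $g|w|^{1+1/n}$ [13].

### 2.4 Statement of the results

**Theorem 1.** *Fix any separated initial and final string configurations.*

*(a) For every $g>0$ there is an admissible field of least action. It is a smooth solution of the equations of motion in the interior of $\mathcal C$.*

*(b) The infimum (2.5) is attained, and $\min S_g\to S_\infty$ as $g\to\infty$.*

*(c) Every sequence of least action fields with $g\to\infty$ has a subsequence along which*
$$
[X(w)]\longrightarrow f(\pi^{-1}(w))
$$
*uniformly on compact subsets of the interior, where $(\Sigma,\pi,f)$ attains (2.5).*

*(d) The $N$ limiting values are distinct except at finitely many $w$. On interior compact sets avoiding these points, the fields differ from abelian ones by $O(e^{-cg})$, in the sense of Lemma 4(b).*

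Let $p\in\Sigma$ be a ramification point of order $n\ge2$, with local coordinate $\zeta$ such that $w-\pi(p)=\zeta^n$. We call $p$ *nondegenerate* if it is the only ramification point in its fibre, $f$ is injective on that fibre, and $df(p)\ne0$. Near $\pi(p)$ the $n$ colliding eigenvalues then define an $n\times n$ block $(A^\flat,X^\flat)$, constructed in section 4.2.

**Theorem 2.** *Let $p$ be a nondegenerate ramification point of a limit in Theorem 1. After a rotation of $\mathbb R^8$,*
$$
f=f(p)+(\kappa\zeta,0)+O(|\zeta|^2),\qquad\kappa>0 .
$$
*Along a further subsequence there are $w_g\to\pi(p)$, $y_g\to f(p)$ and $\rho_g\to0$ with the following properties. In the variables*
$$
w=w_g+\rho_gw',\qquad X=y_g+\kappa\rho_g^{1/n}X',
$$
*the BPS defect tends to zero on every bounded disc. Moreover there is a monic polynomial $P$ of degree $n$, without terms of degree $n-1$ or $0$, for which one of the following holds.*

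*(i) $\rho_g=(\kappa g)^{-n/(n+1)}$, and the rescaled block converges in $C^\infty_{\rm loc}$, up to gauge, to $\mathcal I_P$ at unit coupling.*

*(ii) $\rho_g\,g^{n/(n+1)}\to\infty$, $P\ne x^n$, and the class of the rescaled block converges locally uniformly to $\{(x,0):P(x)=w'\}$.*

*For $n=2$ necessarily $P=x^2$. Thus (i) holds, and the limit is the $\mathbb Z_2$ Toda instanton.*

**Theorem 3.** *Fix the lengths of the strings. For a residual, hence dense, set of separated boundary data in the $C^\infty$ topology, every world-sheet attaining (2.5) has $(\pi,f)$ injective and only nondegenerate ramification points of order two.*

## 3 2D instantons and branched coverings

### 3.1 Existence and uniform continuity

Admissible fields exist. Near each boundary circle, take the direct image of the trivial line bundle on the strings, let $X$ act by multiplication, and cut $X$ off.

Consider a minimizing sequence at fixed $g$. Its curvature is bounded in $L^2$. By Uhlenbeck's theorem, which holds on manifolds with boundary [14], a subsequence of the connections converges weakly in $W^{1,2}$ after gauge transformations. By (2.4) and the boundary condition, $|X|$ is bounded in $W^{1,2}$, hence in $L^4$. Therefore $dX=DX-i[A,X]$ is bounded in $L^2$, and we may assume that $X$ converges weakly in $W^{1,2}$.

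The traces converge in $L^2$, so the limit is admissible. The action is lower semicontinuous, so the limit has least action. In a local Coulomb gauge its equations are elliptic, with right-hand side in $L^q$ for all $q<2$, and the usual bootstrap gives interior smoothness. This proves Theorem 1(a).

Call a smooth solution on an open set *minimizing* if its action on any closed disc cannot be lowered while keeping the boundary values. By boundary values we mean the bundle over the circle, with its connection and scalars, up to isomorphism. Our least action fields are minimizing. Indeed a competitor can be glued in using radial gauge, and every $U(N)$ bundle over $\mathcal C$ is trivial. The property is preserved by (2.3).

**Lemma 1.** *If a solution on a disc $B_r$ satisfies $r^2\int_{B_r}|\mathbb F|^2=\eta^2\le\Lambda$, then $|\nabla^k\mathbb F|\le C_{k,\Lambda}\,\eta\, r^{-2-k}$ on $B_{r/2}$.*

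For small $\eta$ this is the $\varepsilon$-regularity theorem for smooth Yang–Mills fields [15], applied in ten dimensions to a field independent of eight coordinates. For bounded $\eta$ one applies that theorem on smaller discs.

Given an orthogonal splitting of the bundle, write $\nabla_a=\nabla^0_a+iW_a$, where $\nabla^0$ preserves the splitting and $W$ is off-diagonal. Then
$$
\mathbb F_{ab}=\mathbb F^0_{ab}+(\nabla^0_aW_b-\nabla^0_bW_a)+i[W_a,W_b].\tag{3.1}
$$
For the splitting defined by a single projection $\Pi$ one has $|W_a|=|\nabla_a\Pi|$.

Suppose $\Pi$ is a spectral projection of $H=g\,e\cdot X$, with $e$ a unit vector, and that the corresponding eigenvalues are at distance at least $\gamma$ from the others. Then $|[H,M]|\ge\gamma|M|$ for off-diagonal $M$. Differentiating $[H,\Pi]=0$ gives
$$
|\nabla\Pi|\le C\gamma^{-1}|[\Pi,\mathbb F]|.\tag{3.2}
$$

The next lemma provides competitors. Its induction is a gauge theory version of the proof of the homotopy lemma in [9].

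**Lemma 2.** *Any smooth boundary values on $\partial B_r$ have an extension to $B_r$ with*
$$
S_g(B_r)\le C_N\Big[r\oint_{\partial B_r}\Big(|D_{\rm tan}X|^2+g^2\sum_{i<j}|[X^i,X^j]|^2\Big)+(gr)^{-2}\Big].
$$

*Proof.* By (2.3) we may take $r=g=1$. Call the integral $\eta^2$. Subtract constant multiples of the identity so that $X$ is traceless at the angle $\theta=0$, and put $m=|X(0)|$. By (2.4), $[X(\theta)]$ stays within $3\eta$ of $[X(0)]$. Let $K_N$ be a large constant.

Suppose first that $m\le K_N(\eta+1)$, as is always the case for $N=1$. Choose a gauge in which $A_\theta$ is constant and bounded in terms of $N$. Let $X$ decrease linearly to zero between radii $1$ and $1/2$. Inside, extend $A$ with constant curvature. The action is at most $C(m^2+\eta^2+1)$, as required.

Suppose next that $m>K_N(\eta+1)$. Some $X^i(0)$ has two consecutive eigenvalues differing by at least $cm$, and for large $K_N$ a comparable gap persists around the circle. Split the bundle into the two corresponding blocks. Let $a,b$ run over $\theta$ and the transverse directions, so that $\oint|\mathbb F|^2=\eta^2$.

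By (3.2), $|W|\le C|\mathbb F|/m$. The transverse components of $W$ are parts of $X$, so they are also bounded by $Cm$. Every nonzero commutator $[W_a,W_b]$ contains a transverse component. Hence
$$
|W|+|[W_a,W_b]|\le C|\mathbb F|.
$$
For two blocks, the middle term of (3.1) is the off-diagonal part of $\mathbb F$. It follows that $\nabla^0+i\lambda W$ has curvature at most $C|\mathbb F|$ for $0\le\lambda\le1$.

Let $\lambda$ decrease linearly from $1$ to $0$ between radii $1$ and $1/2$. The radial curvature is $2W$, so this annulus costs at most $C\eta^2$. On the inner circle we have a direct sum of two fields of lower rank, with boundary integrals at most $C\eta^2$. Induction on $N$ finishes the proof. ∎

**Lemma 3.** *There is $\alpha=\alpha(N)\in(0,1)$ with the following property. Let a field be minimizing on $U$, with $g\ge1$ and $S_g(U)\le\Lambda$. On a compact set $U'\subset U$, all sufficiently small discs satisfy $S_g(B_r)\le Cr^{2\alpha}$, and $[X]$ is $\alpha$-Hölder continuous. The constants depend only on $N,U,U',\Lambda$.*

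*Proof.* Put $E(r)=S_g(B_r)$. Minimality and Lemma 2 give $2\alpha E\le rE'+(gr)^{-2}$ for some $\alpha\in(0,1)$. Integrating from $r$ to a fixed radius $R$,
$$
E(r)\le\Lambda(r/R)^{2\alpha}+(gr)^{-2}.
$$
This is the desired bound for $r\ge r_*=Rg^{-1/(1+\alpha)}$.

At $r_*$ we have $r_*^2g^2E(r_*)\le C$. Lemma 1 therefore bounds the action density on $B_{r_*/2}$ by $Cg^{-2}r_*^{-4}\le Cr_*^{2\alpha-2}$, which covers the smaller radii. Hölder continuity follows from (2.4) and Morrey's lemma, applied to the functions $d([X],Q)$. ∎

### 3.2 Decoupling of separated eigenvalues

For Hitchin systems, exponential decay of the off-diagonal fields is known from the work of Simpson and Mochizuki (see [7]). The following second order version does not use holomorphy.

**Lemma 4.** *Keep the hypotheses of Lemma 3, fix $\delta>0$, and let $g$ be large.*

*(a) Let $\Pi$ be a continuous spectral projection of $e\cdot X$ whose eigenvalues are at distance at least $\delta$ from the others. Then on $U'$*
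$$
|\nabla\Pi|+|[\Pi,\mathbb F]|\le Ce^{-cg}.\tag{3.3}
$$

*(b) There is $\varepsilon_N>0$ such that the following holds. Suppose that $[X(w)]$ is everywhere within $\varepsilon_N\delta$ of a set of $N$ points at mutual distances at least $\delta$. Then over $U'$ the bundle splits into $N$ orthogonal lines, labelled locally, whose projections satisfy (3.3). In (3.1), both $W$ and $\nabla^0_aW_b-\nabla^0_bW_a$ are $O(e^{-cg})$.*

*The constants depend only on $N,U,U',\Lambda,\delta$. No upper bound on $|X|$ is needed.*

*Proof.* (a) Put $\gamma=g\delta$ and $M=[\Pi,\mathbb F]$, and fix a small $\epsilon$. By Lemma 3, discs of radius $1/\gamma$ have action at most $\epsilon^2\delta^2$ for large $g$. Lemma 1 gives, on a fixed neighbourhood of $U'$,
$$
|\mathbb F|\le C\epsilon\gamma^2,\qquad|\nabla\mathbb F|\le C\epsilon\gamma^3 .
$$
Apply $\Box$ to $[H,\Pi]=0$. Since $\Box H=0$,
$$
[H,\Box\Pi]=-2[\nabla_aH,\nabla_a\Pi],
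$$
which bounds the off-diagonal part of $\Box\Pi$. Applying $\Box$ to $\Pi^2=\Pi$ bounds the diagonal part by $C|\nabla\Pi|^2$. With (3.2) we obtain $|\Box\Pi|\le C\epsilon|M|$.

By (2.2) and the Jacobi identity, $|[\Pi,\Box\mathbb F]|\le C|\mathbb F||M|$. Hence
$$
|\Box M|=\big|[\Box\Pi,\mathbb F]+2[\nabla_a\Pi,\nabla_a\mathbb F]+[\Pi,\Box\mathbb F]\big|\le C\epsilon\gamma^2|M| .
$$
On the other hand $M$ is off-diagonal, so $|\nabla M|\ge|[H,M]|\ge\gamma|M|$. For small $\epsilon$,
$$
\Delta|M|^2=2|\nabla M|^2+2\operatorname{Re}\langle M,\Box M\rangle\ge\gamma^2|M|^2 .
$$
On a disc of fixed radius, compare $|M|^2$ with a multiple of $\cosh(\gamma\tau/\sqrt2)\cosh(\gamma\sigma/\sqrt2)$, with coordinates centred on the disc. This gives $|M|\le Ce^{-cg}$ at the centre. Now use (3.2).

(b) For $N$ points at mutual distances at least $\delta$, some direction $e$ separates their projections by at least $c_N\delta$. Indeed the bad directions form finitely many thin bands on the sphere. Take $\varepsilon_N$ small. By Lemma 3 we can cover $U'$ by discs of fixed radius, on each of which one matrix $e\cdot X$ has all gaps at least $c\delta$. Part (a) applies to its rank one eigenprojections.

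On an overlap, the projections for $e$ commute with $e'\cdot X$ up to $O(e^{-cg})$. Since $e'\cdot X$ has separated eigenvalues, the two families of projections agree up to $O(e^{-cg})$ after relabelling.

Average the families with a partition of unity. Then take the nearest point on the compact manifold of orthogonal rank one resolutions of the identity. This retraction is smooth and equivariant under conjugation and relabelling, so it preserves (3.3). Finally, $\nabla^0_aW_b-\nabla^0_bW_a$ is the off-diagonal part of $\mathbb F_{ab}-i[W_a,W_b]$. ∎

Two consequences will be used below. First, in case (b), multiplying $W$ by a fixed cutoff function changes $\mathbb F$ and the action by $O(e^{-cg})$.

Second, let $\Pi$ be any projection satisfying (3.3), and put $x=\operatorname{Tr}\Pi X$. Since $\Box X=0$,
$$
\partial_\mu x=\operatorname{Tr}(\Pi D_\mu X)+\vartheta_\mu,\qquad \partial_\mu\operatorname{Tr}(\Pi D_\mu X)=\vartheta_0,\qquad |\vartheta_\mu|+|\vartheta_0|\le Ce^{-cg}.\tag{3.4}
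$$
Here $\vartheta_\mu=\operatorname{Tr}(\nabla_\mu\Pi\,X)$ and $\vartheta_0=\operatorname{Tr}(\nabla_a\Pi\,\nabla_aX)$. They are small because $\nabla\Pi$ is off-diagonal, so only the off-diagonal parts of $X$ and $\nabla X$ contribute. Thus $x$ is harmonic up to exponentially small sources.

### 3.3 The limiting covering

The cylinder is conformally a planar annulus, so the theory of [9] applies. A map $u$ into $\operatorname{Sym}^N\mathbb R^8$ is of class $W^{1,2}$ if all the functions $d(u,Q)$ are, with $|\partial_\mu d(u,Q)|\le\varphi_\mu$ for some $\varphi_\mu\in L^2$ independent of $Q$. Its energy $\operatorname{Dir}(u)$ is $\int\sum_\mu\varphi_\mu^2$ for the least such $\varphi_\mu$. Traces are defined through the same functions. For $u=f\circ\pi^{-1}$ one has $\operatorname{Dir}(u)=\int_\Sigma|df|^2$.

We use three results.

- A minimizer of $\operatorname{Dir}$ with our boundary values exists [9, Theorem 0.8].
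- Every minimizer is continuous up to the boundary, since the data are Lipschitz [10, Theorem 0.1].
- Outside a closed discrete subset of the interior, a minimizer is locally a union of harmonic functions, any two of which are identical or nowhere equal [9, Theorems 0.11 and 0.12].

Let $u$ be a minimizer. Its $N$ values are distinct near $\partial\mathcal C$. There it splits locally into ordinary harmonic functions, smooth up to the boundary. The exceptional set is therefore finite. Its complement is connected, so $u$ has $N$ distinct values everywhere on that complement.

The graph of $u$ is thus an unbranched covering of the punctured cylinder. Filling in the punctures gives $(\Sigma,\pi)$, and the bounded harmonic function $f$ extends over them. So every minimizer comes from a world-sheet, and $\min\operatorname{Dir}=S_\infty$.

We next bound $\min S_g$ from above. Take a minimizing world-sheet. Away from the branch values, use the flat bundle $\pi_*\mathbb C$, with $X$ acting as multiplication by $f$. Over a disc of radius $r$ around a branch value, modify $f$ by a cutoff so that it is constant on each component above the disc of radius $r/2$. This costs $O(r^{2/N})$.

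On the smaller disc $X$ is now scalar on each block. Extend the connection blockwise with curvature $O(r^{-2})$, as in Lemma 2. We obtain
$$
\min S_g\le S_\infty+Cr^{2/N}+C(gr)^{-2},
$$
and hence $\limsup\min S_g\le S_\infty$.

Now take least action fields with $g\to\infty$. The functions $d([X],Q)$ are bounded in $W^{1,2}$ and have fixed traces. By Lemma 3, a subsequence of $[X]$ converges locally uniformly to a map $u$. Since $\int|[X^i,X^j]|^2=O(g^{-2})$, its values lie in $\operatorname{Sym}^N\mathbb R^8$.

Let $\varphi_\mu$ be a weak $L^2$ limit of $|D_\mu X|$. By (2.4), $|\partial_\mu d(u,Q)|\le\varphi_\mu$, and $u$ has the prescribed trace. Therefore
$$
S_\infty\le\operatorname{Dir}(u)\le\liminf\int|DX|^2\le\limsup\min S_g\le S_\infty .
$$
So $u$ is a minimizer. This proves Theorem 1(b) and (c), and (d) follows from Lemma 4(b).

## 4 Interaction points and affine Toda systems

### 4.1 The Virasoro condition

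In [3] it was observed that the saddle point condition for four-string scattering makes the embedding holomorphic or antiholomorphic, to leading order, at the interaction points. We need the general form of this observation.

**Lemma 5.** *At a ramification point of order $n$ of a minimizing world-sheet, the holomorphic function $\partial_\zeta f\cdot\partial_\zeta f$ vanishes to order at least $n-1$.*

*Proof.* Let $\chi$ be a cutoff equal to one near $\zeta=0$. Keeping $f$ fixed, replace the covering map $\zeta^n$ by $\zeta^n+\lambda\chi\zeta^k$, with $0\le k\le n-2$. For small $\lambda\in\mathbb C$ this is again a branched covering. Its complex structure has Beltrami coefficient
$$
\mu=\frac\lambda n\,\zeta^{k-n+1}\partial_{\bar\zeta}\chi+O(|\lambda|^2).
$$
The first variation of the Dirichlet integral is $-8\operatorname{Re}\int\mu\,\partial_\zeta f\cdot\partial_\zeta f$. It must vanish for every phase of $\lambda$. By Stokes' theorem, $\zeta^{k-n+1}\partial_\zeta f\cdot\partial_\zeta f$ has zero residue for each such $k$. ∎

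At a nondegenerate point, $f=f(p)+\operatorname{Re}(v\zeta)+O(|\zeta|^2)$ with $v\ne0$ and $v\cdot v=0$. The real and imaginary parts of $v$ are therefore orthogonal and have equal length $\kappa$. This is the first assertion of Theorem 2. Using translations, a rotation and (2.3), we normalize
$$
\pi(p)=0,\qquad f(\zeta)=\zeta+O(|\zeta|^2),\qquad\mathbb C\subset\mathbb R^8 .
$$

### 4.2 The size of the interaction region

Choose $e$ so that $e\cdot f$ separates the points of $\pi^{-1}(0)$. On a fixed small disc, for large $g$, the spectrum of $e\cdot X$ consists of a cluster of $n$ eigenvalues and $N-n$ simple eigenvalues, with gaps bounded below. We call the simple eigenvalues *spectators*.

Let $\Pi^\flat$ be the projection of the cluster and $\Pi_k$ those of the spectators. They satisfy (3.3). The block $(A^\flat,X^\flat)$ is the compression of the fields to the image of $\Pi^\flat$.

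By (3.4), $\operatorname{Tr}\Pi_kX$ differs from a harmonic function by $O(e^{-cg})$ in $W^{1,2}$, and it is bounded. Hence, on smaller discs,
$$
\int_{B_r}|\nabla X\,\Pi_k|^2\le Cr^2+Ce^{-cg}.\tag{4.1}
$$

Let $u_0(w)$ be the set of $n$-th roots of $w$. Fix $\varepsilon>0$, small in terms of $N$. Then fix $r_0$ so small that the preceding statements hold on $B_{4r_0}$, and that $|f-\zeta|\le\varepsilon|\zeta|/(4\sqrt n)$ there. Put $\ell=g^{-n/(n+1)}$.

Call a radius $\rho\ge\ell$ *good* if there are $|w_g|\le r_0$ and $y_g\in\mathbb R^8$ such that
$$
d\big([X^\flat(w)-y_g],\,u_0(w-w_g)\big)\le\varepsilon|w-w_g|^{1/n}\qquad\text{for }\rho\le|w-w_g|\le r_0 .\tag{4.2}
$$
By Theorem 1(c), every fixed radius is good for large $g$. Choose a good radius $\rho$ less than twice the infimum of the good radii, together with a corresponding pair $(w_g,y_g)$. Then $\rho\to0$.

On the inner circle in (4.2), $X^\flat-y_g$ tends to zero. The $n$ limiting eigenvalues coincide only at the origin, so $w_g\to0$ and $y_g\to0$.

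We claim that
$$
S_g(B_{2r}(w_g))\le Cr^{2/n}\qquad\text{for }\rho\le r\le r_0/4 .\tag{4.3}
$$
From $\Box X=0$ we get
$$
\partial_\mu\operatorname{Re}\operatorname{Tr}\big(\Pi^\flat(X-y_g)\cdot D_\mu X\big)=|\nabla X\,\Pi^\flat|^2+\operatorname{Re}\operatorname{Tr}\big(\nabla_a\Pi^\flat\,(X-y_g)\cdot\nabla_aX\big).
$$
The last term is $O(e^{-cg})$ in $L^1$. On the annulus $r\le|w-w_g|\le4r$, (4.2) and (3.3) give $|\Pi^\flat(X-y_g)|\le Cr^{1/n}$.

Multiply the identity by the square of a cutoff, integrate, and use Cauchy–Schwarz. This bounds $\int|\nabla X\,\Pi^\flat|^2$ by $Cr^{2/n}$ between radii $2r$ and $3r$. By (4.1) the same bound holds for $\int|\nabla X|^2$, which controls both the derivatives and the commutators of $X$. Now apply Lemma 2 on a circle chosen by averaging. Since $(gr)^{-2}\le r^{2/n}$ for $r\ge\ell$, we obtain (4.3).

### 4.3 The intermediate annulus

From now on put $\zeta^n=w-w_g$, $t=|\zeta|$ and $s=\rho^{1/n}$. Rescale lengths by $t^n$ and scalars by $t$. The coupling becomes
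$$
gt^{n+1}\ge(t/s)^{n+1}.
$$
By (4.2) and (4.3), Lemma 4(b) applies with uniform constants throughout $K_0s\le t\le t_0$, for fixed $K_0$ and $t_0$. The patching in its proof is local. Using discs of radii proportional to $t^n$, it gives one splitting on the whole annulus. Write
$$
\beta=\exp(-cg\,t^{n+1}).
$$

The field $X$ differs from its diagonal part by $O(t\beta)$. By perturbation of the spectral projections of $e\cdot X$, $N-n$ of the line projections are $O(\beta)$-close to the $\Pi_k$, and the sum of the other $n$ is $O(\beta)$-close to $\Pi^\flat$.

By (4.2), the diagonal entries of these $n$ lines are labelled by the nearby roots. They define a single-valued function $x(\zeta)\in\mathbb R^8$, whose $n$ values over $w$ are within $O(t\beta)$ of $[X^\flat(w)]$.

Set $h=x-y_g-f(\zeta)$. Then $|h|\le Ct$, and $h\to0$ uniformly on $t=t_0$. In the coordinate $\zeta$, (3.4) becomes
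$$
\Delta h=\partial_\mu\vartheta_\mu+\vartheta_0,\qquad|\vartheta_\mu|+t|\vartheta_0|\le C\beta .\tag{4.4}
$$

Let $h_0(t)$ be the mean of $h$ on the circle of radius $t$. The current $\operatorname{Tr}(\Pi^\flat D_\mu X)$ is defined on the full disc. By (3.4), its flux through any circle is $O(e^{-cg})$. The flux of $dx$ differs from it by $O(t\beta)$, and $f$ has zero mean. Hence
$$
|h_0'|\le C\beta .
$$
This excludes a logarithmic term in $h$.

For $K\ge K_0$, write $h-h_0=h_1+h_2$ on $Ks\le t\le t_0$, where $h_2$ is harmonic and $h_1$ vanishes on both boundary circles. Both have zero mean on every circle, so $\int|h_1|^2/t^2\le\int|dh_1|^2$. Testing (4.4) against $h_1$ gives
$$
\int\big(|dh_0|^2+|dh_1|^2\big)\le C\int_{t\ge Ks}\beta^2\,d^2\zeta\le Cs^2e^{-cK}.
$$
The boundary values of $h_2$ are $O(Ks)$ on the inner circle and $o(1)$ on the outer one, where $o(1)$ refers to $g\to\infty$. Its Fourier series and the maximum principle give
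$$
|h_2|\le CK^2s^2/t+o(1)\,t .
$$

We draw two conclusions. Take first $K=K_0$, and use local elliptic estimates for $h_1$. Then
$$
|h|\le Cs+o(1)\,t\qquad\text{for }2K_0s\le t\le t_0/2 .\tag{4.5}
$$
Take next $K=R^{1/4}$ with $R$ large. On $Rs\le t\le2Rs$, the Dirichlet integral of $h$ is at most $Cs^2(e^{-cK}+R^{-1}+o(1))$. Since $f-\zeta=O(t^2)$,
$$
\lim_{R\to\infty}\limsup_{g\to\infty}\ s^{-2}\int_{Rs\le t\le2Rs}|d(x-\zeta)|^2=0 .\tag{4.6}
$$
The same limit holds with $x-\zeta$ replaced by any spectator entry. Indeed, by (3.4) and (4.1), its Dirichlet integral is $O((Rs)^{2n})+O((Rs)^2\beta^2)$, and $n\ge2$.

### 4.4 Supersymmetry of the core

Pass to the variables $w=w_g+\rho w'$ and $X=y_g+sX'$, and put $\xi=\zeta/s$. The coupling is now $G=gs^{n+1}\ge1$. We drop the primes. Let $\epsilon_R$ denote any nonnegative quantity with $\lim_{R}\limsup_g\epsilon_R=0$.

Multiply $W$ by a cutoff which vanishes on the middle third of $R\le|\xi|\le2R$ and equals one near the two ends. By Lemma 4(b), the action changes by at most $CR^2e^{-cR}$.

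By (4.6), the middle third contains a circle $\Gamma=\{|\xi|=R'\}$ on which $R\oint|d(x-\xi)|^2\le\epsilon_R$, and on which the same bound holds for the spectator entries. On $\Gamma$ the modified field is exactly abelian. We replace it inside $\Gamma$ as follows.

1. Extend each spectator entry harmonically, and its $U(1)$ connection with curvature $O(R^{-2n})$. The defect is at most $\epsilon_R+CR^{-2n}$.
2. The remaining $n$ lines form one line bundle on the $\xi$-circle. On $R'/2\le|\xi|\le R'$, interpolate linearly between $x$ and $\xi+y$, where $y$ is the mean of $x-\xi$ on $\Gamma$. Interpolate the $U(1)$ connection, with curvature $O(R^{-2n})$, to the flat one given by (2.8) with $\phi=0$. The map $\xi+y$ has zero defect, so the defect is again at most $\epsilon_R+CR^{-2n}$.
3. On $|\xi|\le R'/2$, use the Toda instanton (2.8) at coupling $G$, translated by $y$, with $\phi$ cut off between $R'/4$ and $R'/2$. The defect is at most $CR^2e^{-cR}$.

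The original field is minimizing. Therefore the action of the modified field inside $\Gamma$ exceeds that of the replacement by at most $CR^2e^{-cR}$. The two have the same boundary term in (2.6), so the same inequality holds for their defects.

On $|\xi|\le R$ the modified field is the original one. We conclude that
$$
\mathcal D_G(|\xi|\le R)\le\epsilon_R .
$$
The left side increases with $R$. Hence the defect tends to zero on every fixed disc.

### 4.5 Identification of the limit

By (4.3) the rescaled action is locally bounded. The bound of Lemma 3 passes to the block $X^\flat$, because $\nabla\Pi^\flat$ is exponentially small in $g$. With (4.2), this shows that a subsequence of $[X^\flat]$ converges locally uniformly on the plane. The limit grows at most like $|w|^{1/n}$.

Since the defect tends to zero, the limits of $\operatorname{Tr}(Z^\flat)^k$ are entire functions of $w$. By Liouville's theorem they are constant for $k<n$ and affine for $k=n$. Thus
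$$
\det(x-Z^\flat)\longrightarrow P(x)-aw
$$
with $P$ monic of degree $n$. For large $\xi$ the root close to $\xi$ is $b\xi+O(1)$, with $b^n=a$. The Poincaré inequality and (4.6) force $b=1$, so $a=1$.

After passing to a subsequence, there are two cases.

*Suppose $G$ has a finite limit.* Lemma 1 bounds all $\nabla^k\mathbb F$ locally. The spectators are at distance of order $1/s$ from the cluster, so the resolvent formula for $\Pi^\flat$ gives $\nabla^k\Pi^\flat=O(s)$ for $k\ge1$.

The block therefore has locally bounded scalars, curvature and covariant derivatives of all orders. In radial gauge a subsequence converges smoothly to a field of zero defect. Its components $X^3,\dots,X^8$ are parallel and commute with $Z$. They are multiples of the identity, since otherwise their eigenspaces would factor the irreducible polynomial $P(x)-w$. We absorb them into $y_g$.

By section 2.3 the limit is $\mathcal I_P$. The ratio $\rho/\ell$ converges, so we may replace $\rho$ by $\ell$, rescaling $P$ accordingly. Shifts of $y_g$ and $w_g$ remove the terms of degree $n-1$ and $0$. This is alternative (i).

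*Suppose $G\to\infty$.* The limiting tuples commute, because the action is locally bounded. For $i\ge3$ the eigenvalues of $X^i$ are constant, because the defect tends to zero. Thus $X^i$ defines a continuous function with finitely many values on the connected curve $P(x)=w$, with finitely many points removed. That function is constant.

After bounded shifts of the rescaled variables, the limit is $\{(x,0):P(x)=w\}$, with $P$ normalized as in Theorem 2.

It remains to exclude $P=x^n$. In that case we claim that the shifted pair $(w_g,y_g)$ satisfies (4.2) down to radius $\rho/4$. The shifts change the model in (4.2) by $O(s)$. Choose $R$ large.

- For $Rs\le t\le t_0/2$, the claim follows from (4.5) and the choice of $r_0$.
- For $t\le Rs$, it follows from the convergence just proved.
- For $t\ge t_0/2$, it follows from Theorem 1(c).

Also $\rho/4\ge\ell$, because $G\to\infty$. So $\rho/4$ is good, contrary to the choice of $\rho$. This gives alternative (ii) and completes the proof of Theorem 2.

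## 5 Interpretation and discussion

For generic strings the three theorems combine into the following picture. The least action solution approaches an embedded world-sheet $\Sigma$. By the Riemann–Hurwitz formula there are exactly $-\chi(\Sigma)$ interaction points, and there is at least one whenever the initial and final string lengths differ. Away from these points the non-abelian fields are exponentially small. At the $j$-th point a $U(2)$ block forms a core of size $(\kappa_jg)^{-2/3}$. In rescaled variables its limiting profile is given by
$$
\Delta\phi=|w|\sinh4\phi,\qquad \phi\sim\tfrac14\log|w|\ \ (w\to0),\qquad\phi\to0\ \ (w\to\infty),
$$
which is (2.8) for $n=2$.

The solution as a whole need not be supersymmetric. Unless the strings lie in parallel two-planes, no field of zero BPS defect can satisfy the boundary conditions. Each core nevertheless preserves half of the supersymmetry in the limit, the half being selected by its own tangent plane. The Toda solutions, obtained in [3, 4] from an ansatz, are thus forced by the variational problem.

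Our results are classical, hold at fixed $N$, and concern fields of least action. The boundary values are attained as Sobolev traces. Subsequences are needed because we do not prove uniqueness of the minimizing world-sheet. For the non-generic points of order $n\ge3$, Theorem 2 describes the outermost scale and allows the point to split along a holomorphic curve. We have not treated the pointlike asymptotic states of [3], in which several eigenvalues coincide and $T=\infty$.

It was argued in [5] that fluctuations about holomorphic instantons produce the factor $g_s^{-\chi}$ of string perturbation theory. The solutions found here provide exact backgrounds on which that computation can be posed for strings of arbitrary shape.

## Appendix A. $\mathbb Z_2$ branch points are generic

We prove Theorem 3 by counting the conditions in Lemma 5.

Consider a covering with $b$ distinct branch values and ramification orders $n_p$. Put $\nu=\sum_p(n_p-1)$. Then $\nu\ge b$, with equality exactly when all ramification points are simple and lie in different fibres.

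Moving the branch values gives a local family with $2b$ real parameters. Countably many such families contain all coverings. Within a family, identify the surfaces by lifting diffeomorphisms of $\mathcal C$ which are translations near the branch values and the identity near the boundary. The harmonic extension $f$ then depends smoothly on the parameters and linearly on the boundary data.

For a fixed covering, the map from boundary data to finitely many harmonic jets at distinct interior points is onto. To see this, enlarge $\Sigma$ by collars to an open Riemann surface. There one can prescribe finitely many jets of a holomorphic function and take real parts.

At $p$, let $m_p$ be the smaller of $n_p-1$ and the order of vanishing of $\partial_\zeta f$. The vanishing of the first $m_p$ Taylor coefficients gives $8m_p$ complex equations. If $2m_p<n_p-1$, write $\partial_\zeta f=\zeta^{m_p}(v_0+v_1\zeta+\dots)$ with $v_0\ne0$. Lemma 5 adds $n_p-1-2m_p$ equations,
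$$
v_0\cdot v_0=0,\qquad 2v_0\cdot v_1=0,\qquad 2v_0\cdot v_2+v_1\cdot v_1=0,\quad\dots
$$
They are independent, since the system is triangular and $v_0\neq0$. In all cases, the jets with given $m_p$ lie in a submanifold of complex codimension at least $n_p-1+6m_p$.

The total real codimension is at least
$$
2\nu+12\sum_pm_p .
$$
This exceeds $2b$ unless $\nu=b$ and all $m_p$ vanish. A coincidence $f(q)=f(q')$ at distinct points of one fibre adds eight independent real equations and at most two parameters. So in every case excluded by Theorem 3, the codimension exceeds the number of parameters.

Cover the parameter spaces and the jet submanifolds by countably many small compact sets. For each resulting pair of compact sets, the boundary data which realize it form a closed set. Choose a finite-dimensional space of variations of the data on which the jet map is onto for all the parameters concerned. In any translate of that space, the data in question lie in the image of a manifold of smaller dimension. The closed set therefore has empty interior.

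The union of these countably many nowhere dense sets contains all exceptional boundary data. Baire's theorem completes the proof.
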